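# A short proof that symmetric proximal operators are approximately separable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Celentano proved that, in the Gaussian sequence model, the proximal operator of any permutation-invariant convex penalty is close to a deterministic scalar proximal operator applied coordinatewise. We give a proof of about one page that uses only textbook facts and includes the Wasserstein concentration estimate that the original cites. The scalar map is obtained by evaluating the proximal operator at a single vector and interpolating. The proof also improves the squared error from order $p^{-1/3}$, up to logarithms, to order $p^{-2/3}$, which we show is optimal. We then deduce Celentano's companion theorem for the linear model.

## 1. The theorem, previous work, and what is new

A *symmetric penalty* is a proper, lower semicontinuous (lsc), convex function $f:\mathbb R^p\to\mathbb R\cup\{\infty\}$ that is invariant under permutations of the coordinates. Its proximal operator is
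$$\operatorname{prox}[f](y)=\arg\min_x\big\{\tfrac12\|y-x\|^2+f(x)\big\}.$$
Let $\mathcal{PR}_1$ be the set of proximal operators on $\mathbb R$. Scalar functions act on vectors coordinatewise.

Let $\mathcal P_2$ be the set of probability laws on $\mathbb R$ with finite second moment, and let $W_2$ be the quadratic Wasserstein distance. Write $\mu_x=\frac1p\sum_j\delta_{x_j}$ and $\mu^{*\tau}=\mu*N(0,\tau^2)$, and let $Q_\mu$ be the left-continuous quantile function of $\mu$.

In the sequence model, $y=\theta+\tau z$ with $\theta\in\mathbb R^p$ fixed and $z\sim N(0,I_p)$. Put $\mathrm{snr}=\|\theta\|^2/(p\tau^2)$. Given a map $\mathfrak A_f:\mathcal P_2\to\mathcal{PR}_1$ and a law $\mu\in\mathcal P_2$, the error of the separable approximation is
$$\Delta=p^{-1/2}\big\|\operatorname{prox}[f](y)-\mathfrak A_f(\mu^{*\tau})(y)\big\|.$$

The main theorem of [C] is the following. All numbering and comparisons refer to the arXiv version.

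**Theorem A** ([C, Theorem 2]). *There are universal positive functions $\mathsf c$ (nonincreasing) and $\mathsf C$ (nondecreasing), and a map $\mathfrak A_f$ for every symmetric penalty $f$, such that for all $p,f,\theta,\mu$, all $\tau>0$ and all $\epsilon\in(0,\frac12]$,*
$$\mathbb P\Big(\Delta>2\big(W_2(\mu,\mu_\theta)+\tau\sqrt\epsilon\big)\Big)\le \mathsf C(\mathrm{snr})\,\epsilon^{-1}\exp\Big(-\mathsf c(\mathrm{snr})\frac{p\epsilon^3}{\log^2\epsilon}\Big).$$
*For $\tau=0$ the probability is zero. If $f(x)=\sum_j\rho(x_j)$, one may take $\mathfrak A_f\equiv\operatorname{prox}[\rho]$.*

### Previous work

Hu and Lu [HL] proved asymptotic separability for the SLOPE penalty.

Celentano's proof of Theorem A extends $f$ to a law-invariant convex function on $L_2(0,1)$. It develops proximal operators and subdifferentials on Wasserstein space, together with an analogue of Rockafellar's cyclic monotonicity theorem. This gives a deterministic bound [C, Proposition 4.1], which is combined with a concentration inequality of Miolane and Montanari [MM, Proposition F.2].

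Cavagnari, Savaré and Sodini [CSS] later proved general extension and pointwise representation theorems for invariant Lipschitz maps on $L_2$. These are also infinite-dimensional and concern only the deterministic part. I know of no earlier proof of Theorem A simpler than the original.

### What is new

We give a direct proof of a stronger statement.

**Theorem 1.** *For every symmetric penalty $f$ there is an explicit map $\mathfrak A_f:\mathcal P_2\to\mathcal{PR}_1$ with the following properties. For all $\theta,\mu$, all $\tau>0$ and all $t\ge0$, with $s=\sqrt{1+\mathrm{snr}}$,*
$$\mathbb P\Big(\Delta>W_2(\mu,\mu_\theta)+5\tau(s/p)^{1/3}+\tau t\Big)\le e^{-pt^2/2}.\tag{1}$$
*For $\tau=0$ we have $\Delta\le W_2(\mu,\mu_\theta)$. If $f(x)=\sum_j\rho(x_j)$, then $\mathfrak A_f\equiv\operatorname{prox}[\rho]$.*

*In particular, Theorem A holds without the factor $2$, with $\mathsf C=e$ and $\mathsf c=1/(1000\sqrt{1+\mathrm{snr}})$.*

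Section 2 is the whole proof. It does not extend $f$ to a larger space, and it uses nothing from [C] or [MM].

The other two sections are supplements. Section 3 shows that the rate is optimal. Section 4 proves the linear-model theorem [C, Theorem 5]. We do not treat the converse on adaptive procedures [C, Theorem 6].

**Credit.** The division into a deterministic Wasserstein bound and a concentration bound is Celentano's. Comparing a vector with a transposition of itself is a classical device, used for subgradients in [C, Appendix B.5]. Inequality (5) below, which we prove directly, is a clipped one-dimensional form of the comparison of $W_2$ with a negative Sobolev norm [P, BL]. Applying Gaussian concentration to $W_2$ is standard.

## 2. Proof of Theorem 1

We use three textbook facts.

- **(T1)** The reflection $2\operatorname{prox}[f]-\mathrm{id}$ is 1-Lipschitz. A function on $\mathbb R$ belongs to $\mathcal{PR}_1$ if and only if it is nondecreasing and 1-Lipschitz [M].
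- **(T2)** $W_2$ is a metric, and monotone couplings on the line are optimal. That is, for nondecreasing $a,b$ and a real random variable $X$, the pair $(a(X),b(X))$ couples its marginals optimally. In particular, $W_2(\mu,\nu)^2=\int_0^1(Q_\mu-Q_\nu)^2$ [BL].
- **(T3)** If $\psi$ is $\Lambda$-Lipschitz and $z$ is standard Gaussian, then $\operatorname{Var}\psi(z)\le\mathbb E\|\nabla\psi(z)\|^2$ and $\mathbb P(\psi(z)>\mathbb E\psi(z)+t)\le e^{-t^2/(2\Lambda^2)}$ [BLM].

### Interpolating at one vector

**Lemma 1.** *For every symmetric penalty $f$ and every $\nu\in\mathcal P_2$ there is $\eta=\mathfrak A_f(\nu)\in\mathcal{PR}_1$ such that*
$$p^{-1/2}\|\operatorname{prox}[f](y)-\eta(y)\|\le W_2(\mu_y,\nu)\qquad\text{for all }y\in\mathbb R^p.\tag{2}$$

*Proof.* If $f(x)=\sum_j\rho(x_j)$, take $\eta=\operatorname{prox}[\rho]$, so that the left side vanishes. Otherwise put
$$R=2\operatorname{prox}[f]-\mathrm{id},\qquad m_i=p\int_{(i-1)/p}^{i/p}Q_\nu(u)\,du\quad(1\le i\le p).$$
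The map $R$ is 1-Lipschitz and commutes with permutations. If $\pi$ swaps coordinates $i$ and $j$, then
$$\sqrt2\,|R(m)_i-R(m)_j|=\|R(m)-R(\pi m)\|\le\|m-\pi m\|=\sqrt2\,|m_i-m_j|.$$
So the piecewise linear function $r$ through the points $(m_i,R(m)_i)$, continued by constants on both sides, is well defined and 1-Lipschitz. By (T1), $\eta=(\mathrm{id}+r)/2$ belongs to $\mathcal{PR}_1$.

The map $\operatorname{prox}[f]-\eta=(R-r)/2$ is 1-Lipschitz, commutes with permutations, and vanishes at $m$. Its norm at $y$ is therefore at most $\|y^\uparrow-m\|$, where $y^\uparrow$ is $y$ sorted increasingly. By Jensen's inequality and (T2),
$$\frac1p\|y^\uparrow-m\|^2\le\sum_i\int_{(i-1)/p}^{i/p}\big(y_i^\uparrow-Q_\nu(u)\big)^2du=W_2(\mu_y,\nu)^2.\qquad\blacksquare$$

### The empirical law of the observations

**Lemma 2.** *For $y=\theta+\tau z$ with $\tau>0$,*
$$\big(\mathbb E\,W_2(\mu_y,\mu_\theta^{*\tau})^2\big)^{1/2}\le5\tau(s/p)^{1/3}.$$

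*Proof.* Rescale so that $\tau=1$. Let $\nu=\mu_\theta^{*1}$, which has second moment $s^2$. Let $F$ and $\hat F$ be the distribution functions of $\nu$ and $\mu_y$, so that $\mathbb E\hat F=F$. The normal distribution function satisfies $\Phi(u)\Phi(-u)\le\frac12e^{-u^2/2}\le\frac32\Phi'(u)$. Hence
$$\mathbb E\big(\hat F(t)-F(t)\big)^2=\frac1{p^2}\sum_j\Phi(t-\theta_j)\Phi(\theta_j-t)\le\frac3{2p}F'(t).\tag{3}$$

The nondecreasing map $T=Q_{\mu_y}\circ F$ sends $\nu$ to $\mu_y$, and $Tx\le t$ if and only if $F(x)\le\hat F(t)$. Fix $L>0$ and write $x=\alpha(x)+\omega(x)$, where $\alpha(x)$ is $x$ clipped to $[-L,L]$. Both $\alpha$ and $\omega$ are nondecreasing, and
$$W_2(\mu_y,\nu)\le I+J,\qquad I=\|\alpha\circ T-\alpha\|_{L^2(\nu)},\quad J=\|\omega\circ T-\omega\|_{L^2(\nu)}.\tag{4}$$

*The centre.* Let $D(x)=|\alpha(Tx)-\alpha(x)|$. Then
$$D(x)^2=2\int|\alpha(Tx)-t|\,dt,$$
where the integral is over $t$ strictly between $\alpha(x)$ and $\alpha(Tx)$. Such a $t$ has $|t|<L$, and either $x<t<Tx$ or $Tx<t<x$. In both cases monotonicity gives $|\alpha(Tx)-t|\le D(t)$, and $F(x)$ lies between $F(t)$ and $\hat F(t)$. For fixed $t$, the set of $x$ with this last property has $\nu$-measure $|\hat F(t)-F(t)|$. By Fubini and Cauchy–Schwarz,
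$$I^2\le2\int_{-L}^LD\,|\hat F-F|\,dt\le2I\Big(\int_{-L}^L\frac{(\hat F-F)^2}{F'}\,dt\Big)^{1/2}.\tag{5}$$
With (3), this gives $\mathbb EI^2\le12L/p$.

*The tails.* By (T2), $J^2$ is the least cost of a coupling of the images of $\mu_y$ and $\nu$ under $\omega$. Given $y$, one such coupling is $(\omega(y_j),\omega(y_j'))$, with $j$ a uniform index and $y'$ an independent copy of $y$. By (T3) and Markov's inequality,
$$\mathbb EJ^2\le\frac2p\sum_j\operatorname{Var}\omega(y_j)\le\frac2p\sum_j\mathbb P(|y_j|>L)\le\frac{2s^2}{L^2}.$$

Take $L=(ps^2)^{1/3}$ in (4), and use $\sqrt{12}+\sqrt2<5$. $\blacksquare$

### Conclusion

For $\tau=0$, apply Lemma 1 at $y=\theta$. Now let $\tau>0$. Adding the same independent Gaussian to both sides of a coupling shows that $W_2(\mu^{*\tau},\mu_\theta^{*\tau})\le W_2(\mu,\mu_\theta)$. So Lemma 1 gives
$$\Delta\le W_2(\mu,\mu_\theta)+W_2(\mu_y,\mu_\theta^{*\tau}).$$
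The last term is a $\tau/\sqrt p$-Lipschitz function of $z$, because $W_2(\mu_y,\mu_{y'})\le\|y-y'\|/\sqrt p$. Lemma 2 bounds its mean, and (T3) gives (1).

To recover Theorem A, let $0<\epsilon\le\frac12$ and $x=p\epsilon^{3/2}/(1000s)$. We claim that
$$\mathbb P\big(\Delta>W_2(\mu,\mu_\theta)+\tau\sqrt\epsilon\big)\le e^{1-x}.$$
This is trivial for $x<1$. For $x\ge1$ we have $5(s/p)^{1/3}\le\sqrt\epsilon/2$, so (1) with $t=\sqrt\epsilon/2$ gives the bound $e^{-p\epsilon/8}\le e^{-x}$. Finally, $\epsilon^{3/2}\ge\epsilon^3/\log^2\epsilon$, because $\epsilon^{3/2}\le2^{-3/2}<\log^22\le\log^2\epsilon$.

This proves Theorem 1 and Theorem A. $\blacksquare$

**Remark.** Suppose the $\theta_j$ are i.i.d. with law $\mu$. By Lemma 1, the per-coordinate root mean squared risks of $\operatorname{prox}[f]$ and $\mathfrak A_f(\mu^{*\tau})$ differ by at most $(\mathbb EW_2(\mu_y,\mu^{*\tau})^2)^{1/2}$. This does not depend on $f$, and it tends to zero for any i.i.d. sample with finite second moment [BL]. So the optimal asymptotic risks of symmetric and separable penalties coincide, which is [C, Theorem 4].

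## 3. The rate is optimal

Take $\tau=1$ and $\mu=\mu_\theta$. Lemmas 1 and 2 give $\mathbb E\Delta^2\le25(1+\mathrm{snr})^{1/3}p^{-2/3}$. Both exponents are sharp.

**Proposition 2.** *There is a universal $c>0$ such that, for all large $p$ and all $S\in[1,p^2]$, there are a symmetric penalty $f$ and a vector $\theta$ with $\|\theta\|^2\le pS$ for which*
$$\frac1p\,\mathbb E\|\operatorname{prox}[f](\theta+z)-\eta(\theta+z)\|^2\ge c\,S^{1/3}p^{-2/3}$$
*for every measurable $\eta:\mathbb R\to\mathbb R$.*

*Proof.* The function $b(t)=\sin^4(\pi t)\mathbf 1_{[0,1]}(t)$ is $C^2$ and satisfies $(b')^2\le16\pi^2b$. Put
$$B_l(x)=\sum_ib(x_i-l),\qquad\psi(x)=\tfrac14\|x\|^2+c_0\sum_{l=1}^pe^{-B_l(x)}.$$
The Hessian of $e^{-B_l}$ has operator norm at most $16\pi^2B_le^{-B_l}+\|b''\|_\infty$, which is bounded by a universal constant. It involves only the coordinates with $x_i\in(l,l+1)$, so different $l$ give disjoint blocks. Thus $\frac14I\preceq\nabla^2\psi\preceq\frac34I$ for a small universal $c_0>0$. The convex conjugate $\psi^*$ then has Hessian at least $I$. Hence $f=\psi^*-\frac12\|\cdot\|^2$ is a symmetric penalty, and $\operatorname{prox}[f]=(\nabla\psi^*)^{-1}=\nabla\psi$.

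Let $k=\lfloor(pS)^{1/3}\rfloor$, $\theta=(1,2,\dots,k,0,\dots,0)$ and $y=\theta+z$. Fix $j$ with $\sqrt{2\log p}\le j<k$. On the event $0<z_j<1$,
$$\partial_j\psi(y)=\tfrac12y_j-c_0\,b'(z_j)e^{-b(z_j)}\prod_{i\ne j}U_i,\qquad U_i=e^{-b(y_i-j)}.$$
The $U_i$ are independent, and
$$\sum_i\mathbb E\,b(y_i-j)\le\sum_i\mathbb P(j<y_i<j+1)\le1+p\Phi(-j)\le2.$$
Conditioning on $U_{j+1}$ and using Jensen's inequality gives
$$\operatorname{Var}\prod_{i\ne j}U_i\ge\operatorname{Var}(U_{j+1})\prod_{i\ne j,j+1}(\mathbb EU_i)^2\ge e^{-4}\operatorname{Var}\big(e^{-b(1+z_1)}\big)>0.$$
Therefore $\mathbb E(\partial_j\psi(y)-\eta(y_j))^2\ge\mathbb E\operatorname{Var}(\partial_j\psi(y)\mid y_j)$ is at least a universal positive constant. For large $p$ there are at least $\frac12(pS)^{1/3}$ such indices $j$. $\blacksquare$

## 4. The linear model

Let $y=X\theta+w$, where $X\in\mathbb R^{n\times p}$ has i.i.d. $N(0,1/n)$ entries, $w$ is independent of $X$, and $\|\theta\|^2\le Mp$. Put $\delta=n/p$. For a symmetric penalty $f$, consider
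$$\min_b\ \frac1{2n}\|y-Xb\|^2+\frac1pf(b).\tag{6}$$
Our $f$ is $pf_p$ in the notation of [C], as in the normalization of [C, Section 4.3]. Write $\mu_{(b,\theta)}=\frac1p\sum_j\delta_{(b_j,\theta_j)}$.

**Theorem 3.** *Let $\sigma,\tau,\lambda>0$, and let $\Theta\sim\mu_\theta$ and $G\sim N(0,1)$ be independent. Put $Y=\Theta+\tau G$ and $\eta=\mathfrak A_{\lambda f}(\mu_\theta^{*\tau})$. Suppose that*
$$\tau^2=\sigma^2+\frac1\delta\mathbb E(\eta(Y)-\Theta)^2,\qquad\delta=\lambda\Big(1-\frac1{\delta\tau}\mathbb E[G\eta(Y)]\Big).\tag{7}$$
*There are $c,C>0$, depending only on $(M,\tau,\sigma,\delta)$, such that the following holds for $0<\epsilon<c$. Outside an event of probability at most*
$$Ce^{-cp\epsilon^3}+\mathbb P\Big(\Big|\frac{\|w\|}{\sigma\sqrt n}-1\Big|>c\epsilon\Big),$$
*problem (6) has a minimizer, and every minimizer $\hat\theta$ satisfies*
$$W_2\big(\mu_{(\hat\theta,\theta)},\operatorname{Law}(\eta(Y),\Theta)\big)^2\le\tau^2\epsilon.$$

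This implies [C, Theorem 5], whose first error term has the form $C\epsilon^{-1}\exp(-cp\epsilon^3/\log^2\epsilon)$. The proof needs (2) only up to a constant factor, so it also covers Celentano's choice of $\mathfrak A_f$.

As in [TOH, MM, C], we combine Gordon's comparison inequality with strong convexity. Theorem 1 lets us use an explicit near-minimizer in $\mathbb R^p$ in place of the perturbation analysis in $L_2(0,1)$ of [C, Appendix B.6].

### Setup

All constants, including those in $O(\cdot)$, depend only on $(M,\tau,\sigma,\delta)$. Assume that $p^{-1/3}\le\epsilon\le c_0$ with $c_0$ small, and condition on a $w$ with $|\|w\|/(\sigma\sqrt n)-1|\le\epsilon$. We write *w.h.p.* for "with probability at least $1-Ce^{-cp\epsilon^2}$". This probability is positive, since $p\epsilon^2\ge1/c_0$.

It suffices to prove the conclusion w.h.p. with $O(\epsilon)$ in place of $\tau^2\epsilon$. The theorem then follows by rescaling $\epsilon$, because for large $C$ it is trivial when $p\epsilon^3=O(1)$.

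Substitute $b=\theta+\sqrt n\,v$. The objective (6) becomes $\mathcal C=\frac12r^2+H$, where now
$$r(v)=\|w/\sqrt n-Xv\|,\qquad H(v)=f(\theta+\sqrt n\,v)/p.$$
Define
$$W(v)=W_2\big(\mu_{(\theta+\sqrt nv,\theta)},\operatorname{Law}(\eta(Y),\Theta)\big),\qquad B=\{v:\|v\|\le\tau\},\qquad\beta=\delta\tau/\lambda.$$
The function $W$ is $\sqrt\delta$-Lipschitz. Let $g\in\mathbb R^p$ and $h\in\mathbb R^n$ be independent standard Gaussian vectors. Put $\gamma=g/\sqrt n$ and
$$\tilde\ell(v)=\frac{\big\|w+\|v\|h\big\|}{\sqrt n}-\langle\gamma,v\rangle,\qquad\ell(v)=\sqrt{\sigma^2+\|v\|^2}-\langle\gamma,v\rangle.$$
W.h.p. $\|h\|^2/n=1+O(\epsilon)$ and $\langle w,h\rangle/n=O(\epsilon)$. Hence w.h.p. $\sup_B|\tilde\ell-\ell|=O(\epsilon)$.

We use the convex Gaussian min-max theorem [TOH, Theorem 3] in the following form. For deterministic compact $D$ and lsc $\psi:D\to\mathbb R\cup\{\infty\}$,
$$\mathbb P\big(\min_D(r+\psi)\le t\big)\le2\,\mathbb P\big(\min_D(\tilde\ell+\psi)\le t\big).\tag{G1}$$
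If $D$ is also convex and $t\ge0$, then
$$\mathbb P\big(\min_Dr>t\big)\le2\,\mathbb P\big(\min_D\tilde\ell>t\big).\tag{G2}$$
To obtain these, write $r$ as a maximum of linear forms over the unit ball; the auxiliary objective is then $\max(\tilde\ell,0)$. The cited theorem assumes continuous $\psi$. The forms above follow by monotone limits in $t$ and $\psi$.

### Step 1: an explicit near-minimizer

Define
$$v_0=\frac{\operatorname{prox}[\lambda f](\theta+\tau g)-\theta}{\sqrt n},\qquad u=\frac{\eta(\theta+\tau g)-\theta}{\sqrt n}.$$
By Theorem 1 and $\epsilon\ge p^{-1/3}$, w.h.p. $\|v_0-u\|=O(\epsilon)$.

Equations (7) say that $\mathbb E\|u\|^2=\tau^2-\sigma^2$ and $\mathbb E\langle\gamma,u\rangle=\tau-\beta$. Each of $\|u\|$, $\|\gamma\|$ and $\|u+\gamma\|$ is $O(p^{-1/2})$-Lipschitz in $g$ and has second moment $O(1)$. By (T3), their squares are w.h.p. within $O(\epsilon)$ of their means. By polarization the same holds for $\langle\gamma,u\rangle$. Thus w.h.p.
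$$\|v_0\|^2=\tau^2-\sigma^2+O(\epsilon),\qquad v_0\in B,\qquad\ell(v_0)=\beta+O(\epsilon).\tag{8}$$

The optimality condition for the proximal operator reads $\gamma-v_0/\tau\in\partial(H/\beta)(v_0)$. So $\ell+H/\beta$ has at $v_0$ the subgradient
$$\big((\sigma^2+\|v_0\|^2)^{-1/2}-\tau^{-1}\big)v_0,$$
whose norm is $O(\epsilon)$ by (8). Hence w.h.p. $v_0$ minimizes $\ell+H/\beta$ on $B$ up to $O(\epsilon)$.

For any deterministic lsc $\psi$ that is finite somewhere on $B$, the value $\min_B(\ell+\psi)$ is $\tau/\sqrt n$-Lipschitz in $g$. It is therefore w.h.p. within $\epsilon$ of its mean. Add a constant to $f$ so that $\mathbb E\min_B(\ell+H/\beta)=\beta$. Together with (8), this gives a constant $a$ such that w.h.p.
$$\ell+H/\beta\ge\beta-\epsilon\ \text{ on }B,\qquad H(v_0)\le a\beta\epsilon,\qquad\sup_B|\tilde\ell-\ell|\le a\epsilon.\tag{9}$$

We also claim that w.h.p.
$$W(v_0)^2=O(\epsilon).\tag{10}$$
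Group the indices $j$ by the value of $\lfloor p^{1/4}\theta_j\rfloor$. If $k$ groups are nonempty, then $Mp\ge\|\theta\|^2\ge c(k-2)^3p^{-1/2}$, so $k=O(\sqrt p)$. Let the group sizes be $N_1,\dots,N_k$. Within each group, couple the empirical law of the $g_j$ optimally with $G$, and draw $\Theta$ independently from that group. Lemma 2 with zero signal, followed by concavity, gives
$$\mathbb E\,W_2\big(\mu_{(\theta,g)},\operatorname{Law}(\Theta,G)\big)^2\le p^{-1/2}+\frac{25}p\sum_iN_i^{1/3}\le p^{-1/2}+25\Big(\frac kp\Big)^{2/3}=O(\epsilon).$$
By (T3), this distance is w.h.p. $O(\sqrt\epsilon)$. Applying the $O(1)$-Lipschitz map $(x,x')\mapsto(\eta(x+\tau x'),x)$ gives $W(u)=O(\sqrt\epsilon)$, and (10) follows.

### Step 2: a convex set containing the minimizers

This step keeps the constants independent of $\lambda$. For $t\ge a\epsilon$, let
$$K_t=\{v\in B:H(v)\le\beta t\},\qquad\phi(t)=\mathbb E\min_{K_t}\ell.$$
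The sets $K_t$ are deterministic, compact and convex, and they are nonempty by (8) and (9). The function $\phi$ is finite and convex, hence continuous for $t>a\epsilon$. Our normalization gives $\phi(t)\ge\beta-t$, so $\phi(t)>-(a+1)\epsilon$ for $t\le(a+1)\epsilon$. There are therefore two cases.

- **$\phi(t)=-(a+1)\epsilon$ for some $t$.** Put $K=K_t$. W.h.p. $\min_K\tilde\ell\le0$, so by (G2) w.h.p. $K$ contains a zero of $r$. Every minimizer $\hat v$ of $\mathcal C$ on $B$ then has $H(\hat v)\le\mathcal C(\hat v)\le\beta t$, and so lies in $K$.
- **$\phi>-(a+1)\epsilon$ everywhere.** Let $K$ be the closure of $\bigcup_tK_t$. It contains every point of $B$ at which $\mathcal C$ is finite. By monotone convergence, $\mathbb E\min_K\ell\ge-(a+1)\epsilon$.

In both cases, w.h.p. $K$ contains $v_0$ and all minimizers of $\mathcal C$ on $B$, and
$$\ell\ge-(a+2)\epsilon\quad\text{on }K.\tag{11}$$

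### Step 3: comparison

Put $\kappa=\beta+\epsilon$. By (8), (9) and (G2), w.h.p. $\min_{K_{a\epsilon}}r\le\beta+O(\epsilon)$. Hence
$$\min_B\mathcal C\le\tfrac12\big(\kappa+O(\epsilon)\big)^2+a\beta\epsilon.$$
We have $r\le\kappa/2+r^2/(2\kappa)$ and $\kappa\ge\max(\beta,\epsilon)$. So there is a constant $a_1$ such that w.h.p. every minimizer $\hat v$ of $\mathcal C$ on $B$ satisfies
$$r(\hat v)+H(\hat v)/\kappa\le\kappa/2+\mathcal C(\hat v)/\kappa\le\beta+a_1\epsilon.\tag{12}$$

On the auxiliary side, consider
$$\Psi=\ell+\frac H\kappa=\frac\beta\kappa\Big(\ell+\frac H\beta\Big)+\frac\epsilon\kappa\,\ell.$$
By (9) and (11), w.h.p. $\Psi\ge\beta-O(\epsilon)$ on $K$. By (8) and (9), w.h.p. $\Psi(v_0)\le\beta+O(\epsilon)$. Moreover, $\Psi$ is strongly convex on $B$, since $\nabla^2\ell\succeq\sigma^2(\sigma^2+\tau^2)^{-3/2}I$ there.

Evaluating $\Psi$ at $(v+v_0)/2$ now shows that, w.h.p., every $v\in K$ with $\tilde\ell(v)+H(v)/\kappa\le\beta+a_1\epsilon$ has $\|v-v_0\|^2=O(\epsilon)$. By (10), every such $v$ has $W(v)^2<a_2\epsilon$ for a constant $a_2$.

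Apply (G1) with $D=\{v\in K:W(v)^2\ge a_2\epsilon\}$ and $\psi=H/\kappa$. It shows that w.h.p. $r+H/\kappa>\beta+a_1\epsilon$ on $D$. By (12) and Step 2, w.h.p. every minimizer $\hat v$ of $\mathcal C$ on $B$ has $W(\hat v)^2<a_2\epsilon$.

Finally, the triangle inequality and (7) give
$$\|\hat v\|\le\sqrt{\tau^2-\sigma^2}+\sqrt{2/\delta}\,W(\hat v),$$
which is less than $\tau$ when $c_0$ is small. So all minimizers on $B$ are interior. By convexity they are exactly the global minimizers. $\blacksquare$
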